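\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{define}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Proba}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{A short construction of martingale solutions for stochastic flocking models with local alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of two theorems of Debussche and Rosello \cite{DR}: the kinetic Motsch--Tadmor equation with common noise has martingale solutions, and as the interaction radius shrinks they converge, along a subsequence, to a solution of the model with strong local alignment. We use an explicit scheme driven by coin tosses, whose Jacobian is known in closed form because the forces are affine in the velocity. No regularized coefficients, particle systems, stochastic flows or martingale representation are needed, and velocity averaging enters only in the singular limit. Our assumptions are weaker than the original ones. We also show that the finite energy asserted in \cite{DR} needs a compatibility condition between the forcing and the initial datum.
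\end{abstract}

\tableofcontents

\section{Introduction, main results}

\subsection{Flocking models with local alignment}

In a flocking model, each agent steers its velocity towards those of its neighbours. A large population is described by a probability density $f(z)$, $z=(x,v)\in\R^{2d}$, with spatial density $\rho=\int f\,dv$ and momentum $j=\int vf\,dv$. The force introduced by Cucker and Smale \cite{CS} is
\[
L^{CS}[f](x,v)=\int\psi(x-y)(w-v)f(y,w)\,dy\,dw .
\]
It is very weak inside a small isolated group. Motsch and Tadmor \cite{MT} therefore divided it by the local mass, which gives the force $u_r[f](x)-v$, where
\[
u_r[f]=\frac{\phi_r*j}{\phi_r*\rho},\qquad \phi_r(x)=r^{-d}\phi(x/r)\ \text{ for } r>0,\qquad \phi_0=\delta_0 .
\]
We set $u_r[f]=0$ where the denominator vanishes. The case $r=0$, in which $u_0[f]=j/\rho$, is called strong local alignment. Debussche and Rosello \cite{DR} combine the two forces with a noise common to all agents:
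\begin{equation}\label{spde}
df+\Big[v\cdot\nabla_xf+\nabla_v\cdot\big((L^{CS}[f]+u_r[f]-v)f\big)\Big]dt+\nabla_v\cdot(K[f]f)\circ d\beta_t=0 .
\end{equation}
Here $\beta$ is a real Brownian motion and
\[
K[f](x,v)=F(x)+\int\widetilde\psi(x-y)(w-v)f(y,w)\,dy\,dw .
\]

Without noise, existence and the limit $r\to0$ are due to Karper, Mellet and Trivisa \cite{KMT1,KMT2}. Recent deterministic existence results for other kernels are given by Shvydkoy \cite{Sh} and by Ha and Wang \cite{HW}. For the stochastic Cucker--Smale equation without the term $u_r[f]-v$, see \cite{ChS,Ro}.

The only proof of existence for \eqref{spde} that we know is that of \cite{DR}. It regularizes the coefficients, solves the regularized equation by a mean-field limit, and derives $L^p$ bounds through stochastic flows of diffeomorphisms. It then removes the regularization with a stochastic averaging lemma and recovers $\beta$ by a martingale representation theorem.

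Our proof rests on two observations. First, for fixed $x$ all the forces are affine in $v$, with a bounded scalar slope. If one updates the velocity first and the position afterwards, a time step is a dilation and translation of each fibre $\{x\}\times\R^d$, followed by a shear. It acts explicitly on densities, however irregular the coefficients are in $x$. Second, for $r>0$ the Motsch--Tadmor term is continuous under weak convergence with bounded moments, since its denominator is positive at almost every agent. Existence for $r>0$ therefore requires no strong compactness. The limit $r\to0$ does, and we prove the averaging estimate that it needs directly from the weak formulation.

Several ingredients are borrowed. Alternating acceleration and free transport is the classical splitting for Vlasov equations \cite{CK}, applied to linear stochastic equations in \cite{BC}. Weak existence through Euler schemes goes back to Skorokhod \cite{Sk}; for McKean--Vlasov equations with common noise and bounded continuous coefficients, see \cite{HSS}. Lemma~\ref{lem:u} and its proof come from \cite{KMT1,KMT2}, and the almost everywhere positivity of the denominator is also used in \cite{DR,Sh}. The averaging argument combines the Fourier estimate of Bouchut and Desvillettes \cite{BD}, a form of which is used in \cite{DR}, with a dyadic decomposition in the spirit of \cite{DLM,AM}. Other stochastic averaging lemmas can be found in \cite{PS}.

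\subsection{Assumptions and main results}

Fix $T>0$. By a density we mean a probability density on $\R^{2d}$. We make the following assumptions.

\begin{itemize}
\item[(H1)] The functions $\psi,\widetilde\psi$ are bounded and continuous, and $F:\R^d\to\R^d$ is continuous. The kernel $\phi\in C_c(\R^d)$ is nonnegative, with $\phi(0)>0$.
\item[(H2)] There are $m\in(1,2]$ and a Lipschitz function $\ell:\R^d\to[1,\infty)$, tending to infinity at infinity, such that $|F|\le\ell$ and the initial density satisfies
\[
f_0\in L^2(\R^{2d}),\qquad \int(\ell(x)+|v|)^mf_0\,dz<\infty .
\]
\end{itemize}
Multiplying $\phi_r$ by a positive constant does not change $u_r$, so we take $\int\phi=1$. For a density $f$, and for a path of densities $(f_t)_{t\le T}$, we write
\[
\Lambda(z)=\ell(x)+|v|,\quad M(f)=\int\Lambda^mf\,dz,\quad N(f)=M(f)+\|f\|_{L^2}^2,\quad N^*(f)=\sup_{t\le T}N(f_t).
\]

As in \cite{DR}, equation \eqref{spde} is understood in It\^o form. Put
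\begin{align*}
S[f](x,v)&=\frac12\int\widetilde\psi(x-y)\big(K[f](y,w)-K[f](x,v)\big)f(y,w)\,dy\,dw,\\
B_r[f]&=L^{CS}[f]+u_r[f]-v+S[f],\\
\cL_r[f]\Psi&=v\cdot\nabla_x\Psi+B_r[f]\cdot\nabla_v\Psi+\tfrac12K[f]\cdot(\nabla_v^2\Psi)K[f].
\end{align*}
For $\Psi\in C_c^\infty(\R^{2d})$, define
\[
D^r_\Psi(f)=\langle f,\cL_r[f]\Psi\rangle,\qquad G_\Psi(f)=\langle f,K[f]\cdot\nabla_v\Psi\rangle,\qquad U^r_\Psi(f)=\langle f,u_r[f]\cdot\nabla_v\Psi\rangle .
\]

\begin{define}\label{def}
A martingale solution of \eqref{spde} consists of a filtered probability space, a Brownian motion $\beta$ for its filtration, and an adapted density-valued process $f$ with paths in $C([0,T];H^{-1}(\R^{2d}))$ and $N^*(f)<\infty$ a.s., such that for every $\Psi\in C_c^\infty(\R^{2d})$, almost surely,
\begin{equation}\label{weak}
\langle f_t,\Psi\rangle=\langle f_0,\Psi\rangle+\int_0^tD^r_\Psi(f_s)\,ds+\int_0^tG_\Psi(f_s)\,d\beta_s,\qquad t\in[0,T].
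\end{equation}
\end{define}

\begin{theorem}[Motsch--Tadmor alignment]\label{thm1}
Assume {\rm(H1)} and {\rm(H2)}. For every $r>0$, equation \eqref{spde} has a martingale solution such that
\begin{equation}\label{bounds}
\E\sup_{t\le T}M(f_t)\le C,\qquad \Proba\big(N^*(f)>A\big)\le C/A\quad\text{for all }A>0,
\end{equation}
where $C$ does not depend on $r$.
\end{theorem}

\begin{theorem}[Strong local alignment]\label{thm2}
Assume {\rm(H1)} and {\rm(H2)}. Let $0<r_n\to0$, and let $f^n$ be martingale solutions with $r=r_n$ that satisfy \eqref{bounds} with a common constant, for instance those of Theorem~\ref{thm1}. Then a subsequence converges in law, in $C([0,T];H^{-\sigma}(\R^{2d}))$ for every $\sigma>0$, to a martingale solution with $r=0$ that satisfies \eqref{bounds}.
\end{theorem}

Let us compare these statements with Theorems 1 and 2 of \cite{DR}. There the coefficients satisfy (H1) and further smoothness conditions, $|F(x)|\le C(1+|x|)$, and
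\begin{equation}\label{hypDR}
\int f_0^{1+1/\theta}\,dz+\int(|x|^\delta+|v|^k)f_0\,dz<\infty,\qquad \delta>1,\quad 0<\theta<1,\quad k>\frac{\max(d+2,4)}{1-\theta}.
\end{equation}
Then (H2) holds with $\ell=C(1+|x|)$ and $m=\min(\delta,2)$. Moreover $H^{-\sigma}$ embeds continuously in the weighted space $H^{-\sigma}_{W^{-1}}$ used in \cite{DR}. We thus obtain existence and convergence for all the data considered there.

The definition of a solution in \cite{DR} has one requirement that is not contained in Definition~\ref{def}, namely finite energy:
\begin{equation}\label{energy}
\E\int_0^T\!\!\int|v|^2f_t\,dz\,dt<\infty .
\end{equation}
This follows from \eqref{bounds} whenever $m=2$ is admissible, and the stochastic integral in \eqref{weak} is then square integrable. Under the hypotheses of \cite{DR}, one can take $m=2$ in each of the following cases:
\begin{itemize}
\item $\delta\ge2$;
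\item $\delta<2$ and $|F|\le C(1+|x|)^{\delta/2}$, in particular $F$ bounded, with $\ell=C(1+|x|)^{\delta/2}$;
\item $F$ is Lipschitz and $\int|F|^2f_0\,dz<\infty$, with $\ell=|F|+(1+|x|)^{1/2}$.
\end{itemize}
In the remaining cases we obtain a moment of order $\delta$ in place of \eqref{energy}. Some such restriction is unavoidable: with \eqref{energy} included, the statements of \cite{DR} do not hold for all the data they allow.

\begin{proposition}\label{counter}
Let $\psi=\widetilde\psi=0$, $F(x)=x$ and $r\ge0$. If a nonnegative adapted process of mass at most one satisfies \eqref{weak} and \eqref{energy}, then $\int|x|^2f_0\,dz<\infty$. Hence there is no such process for $f_0=c(1+|x|)^{-d-2}e^{-|v|^2}$, although this density satisfies \eqref{hypDR} for every $\delta\in(1,2)$.
\end{proposition}

The discrepancy comes from the proof of \cite[Proposition 3.3]{DR}, where the growth of $F$ is left out of the estimate of the velocity moments. Proposition~\ref{counter} is proved in Section~\ref{sec:counter} and is not used elsewhere.

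Besides basic It\^o calculus, we use the following textbook facts \cite{Ka}.
\begin{itemize}
\item A tight sequence of random variables in a Polish space has a subsequence converging in law, and a sequence converging in law has copies converging a.s.\ (Prokhorov, Skorokhod).
\item Continuous real processes with $Y_0=0$ and $\E|Y_t-Y_s|^4\le C|t-s|^2$ form a tight family in $C([0,T])$ (Kolmogorov). The interpolated simple random walk with time step $h$ and jumps $\pm\sqrt h$ converges in law to Brownian motion as $h\to0$ (Donsker).
\item A martingale with $Y_0=0$ satisfies $\E\sup_{t\le T}|Y_t|^q\le C_q\E[Y]_T^{q/2}$ for $q\ge1$, in discrete or continuous time (Burkholder--Davis--Gundy, BDG). A nonnegative discrete supermartingale satisfies $\Proba(\max_kY_k>A)\le\E Y_0/A$.
\end{itemize}
Constants in $\lesssim$ may depend on $d$, $T$, the data in (H1)--(H2) and the parameters shown as subscripts. They never depend on $r$ or on the time step.

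\section{Discretized equation}

\subsection{Structure of the coefficients}

\begin{lemma}\label{lem:u}
Let $r\ge0$ and $q\ge1$, and let $f\ge0$ satisfy $\int(1+|v|^q)f\,dz<\infty$. Then $\phi_r*\rho>0$ almost everywhere with respect to $\rho\,dx$, and
\[
\int|u_r[f]|^qf\,dz\lesssim\int|v|^qf\,dz .
\]
\end{lemma}

\begin{proof}
For $r=0$ this is Jensen's inequality. Let $r>0$, and choose $b,c>0$ such that $\phi\ge c$ on $\{|x|\le b\}$. Partition $\R^d$ into cubes $Q$ of diameter $br$. On $Q$ we have $\phi_r*\rho\ge cr^{-d}\int_Q\rho$, which proves the first claim. The support of $\phi_r(\cdot-y)$ meets at most $n_0$ cubes, with $n_0$ independent of $y$ and $r$. Summing over those of positive mass gives
\[
\int\frac{\phi_r(x-y)}{\phi_r*\rho(x)}\,\rho(x)\,dx\le n_0\|\phi\|_\infty/c .
\]
It remains to integrate against $\rho(x)\,dx$ the Jensen inequality
\[
|u_r[f](x)|^q\le\int\frac{\phi_r(x-y)}{\phi_r*\rho(x)}\,|w|^qf(y,w)\,dy\,dw .\qedhere
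\]
\end{proof}

Let $f$ be a density with $M(f)<\infty$, so that $1\le\langle f,\Lambda\rangle\le M(f)$. The definitions give
\begin{equation}\label{growth}
|L^{CS}[f](z)|+|K[f](z)|+|S[f](z)|\lesssim\Lambda(z)+\langle f,\Lambda\rangle .
\end{equation}
Together with Lemma~\ref{lem:u}, this yields
\begin{equation}\label{integr}
\int\big(|B_r[f]|^m+|K[f]|^m\big)f\,dz\lesssim M(f),\qquad |D^r_\Psi(f)|+|G_\Psi(f)|\lesssim_\Psi M(f)^2 .
\end{equation}
Finally, the coefficients are affine in $v$:
\begin{equation}\label{affine}
K[f](x,v)=K[f](x,0)-\kappa(x)v,\qquad B_r[f](x,v)=B_r[f](x,0)-a(x)v .
\end{equation}
The scalars $\kappa=\widetilde\psi*\rho$ and $a=1+\psi*\rho-\kappa^2/2$ are bounded uniformly in $x$ and $f$.

\subsection{Explicit scheme, consistency}

Fix $r>0$. Let $h=T/n$, with $n$ so large that $h\le1$ and $h|a|+\sqrt h\,|\kappa|\le1/2$ for all densities. Let $\Delta_1,\dots,\Delta_n$ be independent, each equal to $\pm\sqrt h$ with probability $1/2$. The probability space is thus finite. Starting from $g_0=f_0$, define $g_{k+1}$ as the image of the measure $g_k\,dz$ under the map
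\begin{equation}\label{scheme}
\Phi_k(x,v)=(x+hv',v'),\qquad v'=v+hB_r[g_k](x,v)+\Delta_{k+1}K[g_k](x,v).
\end{equation}
Suppose that $g_k$ is a density with $N(g_k)<\infty$, and let $a_k,\kappa_k$ be its slopes in \eqref{affine}. For fixed $x$, the map $v\mapsto v'$ is a translation composed with the dilation of ratio
\[
\gamma_k(x)=1-ha_k(x)-\Delta_{k+1}\kappa_k(x)\in[1/2,3/2].
\]
The shear $(x,v')\mapsto(x+hv',v')$ preserves Lebesgue measure. Changing variables in $v$ for fixed $x$, we see that $g_{k+1}$ is a density and that
\begin{equation}\label{L2}
\|g_{k+1}\|_{L^2}^2=\int\gamma_k(x)^{-d}g_k(z)^2\,dz .
\end{equation}
Also $M(g_{k+1})<\infty$ by \eqref{integr}. The scheme is therefore well defined, and $g_k$ depends only on $\Delta_1,\dots,\Delta_k$.

\begin{proposition}\label{consist}
For every $\Psi\in C_c^\infty(\R^{2d})$,
\[
\big|\langle g_{k+1}-g_k,\Psi\rangle-hD^r_\Psi(g_k)-\Delta_{k+1}G_\Psi(g_k)\big|\lesssim_\Psi h^{(1+m)/2}M(g_k)^3 .
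\]
\end{proposition}

\begin{proof}
Write $B=B_r[g_k](z)$, $K=K[g_k](z)$, $\Delta=\Delta_{k+1}$ and $z_s=(x,v+s\Delta K)$. Since $\Delta^2=h$, Taylor's formula gives
\[
\Big|\Psi(z_1)-\Psi(z)-\Delta K\cdot\nabla_v\Psi(z)-\frac h2K\cdot\nabla_v^2\Psi(z)K\Big|\lesssim_\Psi h^{3/2}|K|^3 .
\]
The left side vanishes unless $z_s\in\operatorname{supp}\Psi$ for some $s\in[0,1]$. In that case $K[g_k](z_s)=(1-s\Delta\kappa_k(x))K$ by \eqref{affine}, so \eqref{growth} gives $|K|\le2|K[g_k](z_s)|\lesssim_\Psi M(g_k)$. The left side is thus $\lesssim_\Psi h^{3/2}M(g_k)^3$ for every $z$.

Next, $\Phi_k(z)=z_1+h(v',B)$. Put $P=1+|v|+|B|+|K|$. Then $|v'-v|\le\sqrt hP$, and the segment from $z_1$ to $\Phi_k(z)$ lies within distance $3\sqrt hP$ of $z$. Since $\nabla\Psi$ is bounded and H\"older continuous of exponent $m-1$,
\[
\big|\Psi(\Phi_k(z))-\Psi(z_1)-h(v,B)\cdot\nabla\Psi(z)\big|\lesssim_\Psi hP(\sqrt hP)^{m-1}+h^{3/2}P\lesssim h^{(1+m)/2}P^m .
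\]
Add the two estimates and integrate against $g_k$, using $\int P^mg_k\,dz\lesssim M(g_k)$ from \eqref{integr}.
\end{proof}

We denote by $(f^n,\beta^n)$ the process that equals $(g_k,\Delta_1+\dots+\Delta_k)$ at time $kh$ and is affine between these times.

\section{Weak convergence of approximate solutions}

\subsection{Uniform estimates}

\begin{proposition}\label{unif}
For $n$ large, $f^n$ satisfies \eqref{bounds} with $C$ independent of $n$ and $r$.
\end{proposition}

\begin{proof}
Since $M$ and $N$ are convex, it suffices to consider the times $kh$. We have $\gamma_k^{-d}=1+d\kappa_k\Delta_{k+1}+O(h)$ uniformly. By \eqref{L2}, the sequence $(1+Ch)^{-k}\|g_k\|_{L^2}^2$ is then a nonnegative supermartingale for a suitable $C$. Hence $\Proba(\max_k\|g_k\|^2_{L^2}>A)\lesssim1/A$. By Markov's inequality, it remains to prove that $\E\max_kM(g_k)\lesssim1$.

Let $Z_k=(X_k,V_k)=\Phi_{k-1}\circ\dots\circ\Phi_0(z)$, so that $g_k$ is the image of $f_0$ under $Z_k$. Put
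\[
Y_k=\max_{i\le k}\Lambda(Z_i),\qquad b_i=B_r[g_i](Z_i),\qquad K_i=K[g_i](Z_i),
\]
and let $\|\cdot\|$ be the norm of $L^m(\Proba\otimes f_0\,dz)$. Each $\|Y_k\|$ is finite, because the probability space is finite. By \eqref{integr}, $\|b_i\|\lesssim\|Y_k\|$ for $i\le k$. By \eqref{growth}, $\max_{i\le k}|K_i|\lesssim Y_k+\int Y_kf_0\,dz$, whose norm is at most $2\|Y_k\|$. For $l<k$, the scheme gives
\[
Y_k\le Y_l+h\sum_{l\le i<k}\big(\operatorname{Lip}(\ell)|V_{i+1}|+|b_i|\big)+\max_{l<q\le k}\Big|\sum_{l\le i<q}K_i\Delta_{i+1}\Big| .
\]
Let $\tau=(k-l)h$. For fixed $z$, the last sum is a martingale in $q$, with quadratic variation at most $\tau\max_{i\le k}|K_i|^2$. Applying BDG and then integrating in $z$, we get
\[
\|Y_k\|\le\|Y_l\|+C(\tau+\sqrt\tau)\|Y_k\| .
\]
So there is a constant $\tau_0>0$ such that $\|Y_k\|\le2\|Y_l\|$ whenever $\tau\le\tau_0$. If $h\le\tau_0$, at most $1+2T/\tau_0$ such blocks cover $[0,T]$. Therefore $\E\max_kM(g_k)\le\|Y_n\|^m\lesssim M(f_0)$.
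\end{proof}

\subsection{Tightness}

Let $\cK_A$ be the set of densities $f$ with $N(f)\le A$. Narrow convergence means convergence against bounded continuous functions.

\begin{lemma}\label{cont}
The set $\cK_A$ is narrowly compact. On it, the narrow topology coincides with the weak topology of $L^2$ and with the topology of $H^{-\sigma}$, for every $\sigma>0$. For $r>0$, the functionals $G_\Psi$, $U^r_\Psi$ and $D^r_\Psi$ are continuous on $\cK_A$.
\end{lemma}

\begin{proof}
The sublevel sets of $\Lambda$ are compact and $N$ is narrowly lower semicontinuous, so $\cK_A$ is narrowly compact. Let $f_n\to f$ narrowly in $\cK_A$. The $L^2$ bound gives weak convergence in $L^2$. The Fourier transforms converge pointwise and boundedly, and frequencies above $R$ contribute $O(AR^{-2\sigma})$ to $\|f_n-f\|^2_{H^{-\sigma}}$. Hence $f_n\to f$ in $H^{-\sigma}$. By compactness, the topologies coincide.

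Choose random variables $Z_n=(X_n,V_n)$ with laws $f_n$ that converge a.s.\ to $Z=(X,V)$ with law $f$. The variables $\Lambda(Z_n)$ are bounded in $L^m$, hence uniformly integrable. So, whenever $z_n\to z$,
\[
K[f_n](z_n)=F(x_n)+\E\big[\widetilde\psi(x_n-X_n)(V_n-v_n)\big]\longrightarrow K[f](z).
\]
The same argument applies to $L^{CS}[f_n](z_n)$, $\phi_r*\rho_n(x_n)$ and $\phi_r*j_n(x_n)$. By \eqref{growth}, it then applies to
\[
S[f_n](z_n)=\tfrac12\E\big[\widetilde\psi(x_n-X_n)\big(K[f_n](Z_n)-K[f_n](z_n)\big)\big].
\]
By Lemma~\ref{lem:u}, $\phi_r*\rho(X)>0$ a.s., so $u_r[f_n](X_n)\to u_r[f](X)$ a.s. Consequently $\cL_r[f_n]\Psi(Z_n)\to\cL_r[f]\Psi(Z)$ a.s. This sequence is bounded in $L^m$ by \eqref{growth} and \eqref{integr}, so its expectation $D^r_\Psi(f_n)$ converges to $D^r_\Psi(f)$. The same reasoning gives the continuity of $G_\Psi$ and $U^r_\Psi$.
\end{proof}

In particular $N$, extended by $+\infty$, is lower semicontinuous on $H^{-1}$, and $N^*$ is a Borel function of the path.

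We now treat both theorems at once. Let $(f^n,\beta^n)$ be one of the following sequences:
\begin{itemize}
\item[(a)] the interpolated scheme, with $r_n=r$, $h=T/n$ and $[t]=h\lfloor t/h\rfloor$;
\item[(b)] the solutions in Theorem~\ref{thm2} with their Brownian motions, with $h=0$ and $[t]=t$.
\end{itemize}
In both cases \eqref{bounds} holds uniformly, and
\begin{equation}\label{approx}
\langle f^n_t,\Psi\rangle=\langle f_0,\Psi\rangle+\int_0^tD^{r_n}_\Psi(f^n_{[s]})\,ds+\int_0^tG_\Psi(f^n_{[s]})\,d\beta^n_s+e^n_t,
\end{equation}
where $\sup_t|e^n_t|\to0$ in probability. Indeed, $e^n=0$ in case (b). In case (a), the last integral is a Stieltjes integral, all terms are affine between grid times, and Proposition~\ref{consist} gives $|e^n_t|\lesssim_\Psi h^{(m-1)/2}N^*(f^n)^3$.

\begin{proposition}\label{tight}
The sequence $(f^n,\beta^n,N^*(f^n))$ is tight in $C([0,T];H^{-1})\times C([0,T])\times\R$.
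\end{proposition}

\begin{proof}
By Donsker's theorem and \eqref{bounds}, only the first component needs a proof. On the event $\{N^*(f^n)\le A\}$, the two integrals in \eqref{approx} do not change if their integrands are multiplied by $\one_{\cK_A}(f^n_{[s]})$. The new integrands are adapted, and bounded by \eqref{integr}. By BDG, the increments of the new integrals over $[s,t]$ have fourth moments $\lesssim_{A,\Psi}|t-s|^2$; in case (a) this holds at grid times and extends by affine interpolation. Kolmogorov's criterion and \eqref{bounds} show that $\langle f^n,\Psi\rangle$ is tight in $C([0,T])$.

Take test functions $(\Psi_i)_{i\ge1}$ dense in $L^2$. By Lemma~\ref{cont} they generate the topology of the compact set $\cK_A$. Given compact sets $\Gamma_i\subset C([0,T])$, the $\cK_A$-valued paths $g$ with $\langle g,\Psi_i\rangle\in\Gamma_i$ for all $i$ therefore form a compact set, by the Arzel\`a--Ascoli theorem. For suitable $A$ and $\Gamma_i$, this set contains $f^n$ with probability arbitrarily close to one, uniformly in $n$.
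\end{proof}

\subsection{Convergence of the equation}

We extract a subsequence and replace the triples of Proposition~\ref{tight} by almost surely convergent copies, keeping the notation. Each copy $(f^n,\beta^n)$ carries the filtration that it generates. Equation \eqref{approx} is preserved, since the integral against $\beta^n$ is a finite sum or a limit in probability of Riemann sums.

The numbers $N^*(f^n)$ converge a.s., so almost surely all the $f^n_t$ lie in one set $\cK_A$, with $A$ random. By Lemma~\ref{cont}, the limit $(f,\beta)$ satisfies $f_t\in\cK_A$ for all $t$, and
\begin{equation}\label{conv}
f^n\to f\ \text{ in }C([0,T];H^{-\sigma})\ \text{ for all }\sigma>0,\qquad\beta^n\to\beta\ \text{ in }C([0,T]),\qquad\text{a.s.}
\end{equation}
Lower semicontinuity and Fatou's lemma give \eqref{bounds} for $f$. The process $\beta$ has the law of a Brownian motion. The increments of $\beta^n$ after time $s+h$ are independent of $(f^n,\beta^n)|_{[0,s]}$, and independence passes to the limit. So $\beta$ is a Brownian motion for the filtration generated by $(f,\beta)$.

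\begin{proposition}\label{limit}
For all $\Psi\in C_c^\infty(\R^{2d})$ and $t\in[0,T]$,
\[
\int_0^tD^{r_n}_\Psi(f^n_{[s]})\,ds\longrightarrow\langle f_t-f_0,\Psi\rangle-\int_0^tG_\Psi(f_s)\,d\beta_s\quad\text{in probability.}
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{cont}, $H^n_s=G_\Psi(f^n_{[s]})$ converges a.s., uniformly in $s$, to the continuous process $H_s=G_\Psi(f_s)$. In view of \eqref{approx} at time $[t]$ and of \eqref{integr}, it suffices to show that $\int_0^{[t]}H^n\,d\beta^n\to\int_0^tH\,d\beta$ in probability. Truncating $G_\Psi$ at a high level changes these integrals only on an event of small probability, so we may assume that $G_\Psi$ is bounded.

For a partition $0=t_0<\dots<t_q=t$, the discrete or continuous It\^o isometry gives
\[
\E\Big|\int_0^{[t]}H^n\,d\beta^n-\sum_iH^n_{t_i}\big(\beta^n_{[t_{i+1}]}-\beta^n_{[t_i]}\big)\Big|^2=\E\sum_i\int_{[t_i]}^{[t_{i+1}]}|H^n_s-H^n_{t_i}|^2\,ds .
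\]
As $n\to\infty$, the sum on the left converges a.s.\ to the corresponding Riemann sum of $\int_0^tH\,d\beta$. The right side converges to $\E\sum_i\int_{t_i}^{t_{i+1}}|H_s-H_{t_i}|^2ds$. This is also the mean square error of that Riemann sum, and it tends to zero with the mesh.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
In case (a), Lemma~\ref{cont} shows that $D^r_\Psi(f^n_{[s]})\to D^r_\Psi(f_s)$ a.s., uniformly in $s$. Proposition~\ref{limit} then gives \eqref{weak} for each $t$, and so for all $t$ at once by continuity.
\end{proof}

\subsection{Stochastic averaging lemma}

In case (b), the term $U^{r_n}_\Psi$ calls for strong convergence of velocity averages. For a function $\zeta$ on $\R^d$, write $\zeta_\eps=\eps^{-d}\zeta(\cdot/\eps)$. Fix $\eta\in C_c^\infty(\R^d)$ with $\int\eta=1$, and let $L^1_{t,x}=L^1((0,T)\times\R^d)$.

\begin{proposition}\label{aver}
Let $f$ be a martingale solution for some $r>0$. Let $\Psi\in C_c^\infty(\R^{2d})$ and $\rho_\Psi(t,x)=\int\Psi(x,v)f_t(x,v)\,dv$. For $A\ge1$ and $0<\eps\le\min(1,T)^{4/3}$,
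\[
\E\Big[\one_{\{N^*(f)\le A\}}\|\rho_\Psi-\eta_\eps*\rho_\Psi\|_{L^1_{t,x}}\Big]\lesssim_{A,\Psi}\eps^{1/8}.
\]
\end{proposition}

\begin{proof}
In this proof, constants may depend on $A$ and $\Psi$. Put $\Omega_A=\{N^*(f)\le A\}$, $\zeta=\eta_{1/2}-\eta$ and $\tau=\eps^{3/4}$. We claim that, for $0\le t_0\le T-\tau$,
\begin{equation}\label{block}
\frac1\tau\int_{t_0}^{t_0+\tau}\E\big[\one_{\Omega_A}\|\zeta_\eps*\rho_\Psi(t)\|_{L^1}\big]\,dt\lesssim\eps^{1/8}.
\end{equation}
The proposition follows: cover $[0,T]$ by at most $2T/\tau$ such intervals, and sum the resulting bounds over the scales $2^{-i}\eps$, using
\[
\rho_\Psi-\eta_\eps*\rho_\Psi=\sum_{i\ge0}\zeta_{2^{-i}\eps}*\rho_\Psi\quad\text{in }L^1_{t,x}.
\]

By It\^o's product rule and the density of sums of tensor products, \eqref{weak} extends to smooth compactly supported test functions that depend on time. Fix $t\in[t_0,t_0+\tau]$ and $y\in\R^d$, and use
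\[
\Theta_s(z)=\Psi(z)\,\zeta_\eps\big(y-x-(t-s)v\big),\qquad t_0\le s\le t .
\]
We obtain $\zeta_\eps*\rho_\Psi(t,y)=I_1+I_2+I_3$, where
\[
I_1=\langle f_{t_0},\Theta_{t_0}\rangle,\quad I_2=\int_{t_0}^t\langle f_s,(\partial_s+\cL_r[f_s])\Theta_s\rangle\,ds,\quad I_3=\int_{t_0}^t\langle f_s,K[f_s]\cdot\nabla_v\Theta_s\rangle\,d\beta_s .
\]
This identity also provides a version of $I_3$ that is jointly measurable in $(\omega,t,y)$. All the terms vanish for $y$ outside a fixed ball, so their $L^2_y$ norms control their $L^1_y$ norms.

\smallskip\noindent\emph{Free transport.} Let $g=\Psi f_{t_0}$, and let $\hat g(\xi,v)$ be its Fourier transform in $x$. The Fourier transform of $I_1$ in $y$ is
\[
\hat\zeta(\eps\xi)\int e^{-i(t-t_0)v\cdot\xi}\,\hat g(\xi,v)\,dv .
\]
Apply Plancherel's identity in the component of $v$ along $\xi$, and the Cauchy--Schwarz inequality in the other components, which range over a bounded set. This gives
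\[
\int_\R\Big|\int e^{-isv\cdot\xi}\,\hat g(\xi,v)\,dv\Big|^2ds\lesssim\frac1{|\xi|}\int|\hat g(\xi,v)|^2\,dv .
\]
Since $\int\zeta=0$, we have $|\hat\zeta(\eps\xi)|^2\lesssim\eps|\xi|$. Hence, on $\Omega_A$,
\[
\frac1\tau\int_{t_0}^{t_0+\tau}\|I_1\|_{L^2_y}^2\,dt\lesssim\frac\eps\tau=\eps^{1/4}.
\]

\smallskip\noindent\emph{Drift.} The second factor of $\Theta_s$ is annihilated by $\partial_s+v\cdot\nabla_x$, and each derivative in $v$ costs at most a factor $\tau/\eps\ge1$. Put $\bar\zeta=|\zeta|+|\nabla\zeta|+|\nabla^2\zeta|$ and
\[
J_s(y,z)=\one_{\operatorname{supp}\Psi}(z)\,\bar\zeta_\eps\big(y-x-(t-s)v\big).
\]
When $f_s\in\cK_A$, the field $K[f_s]$ is bounded on $\operatorname{supp}\Psi$ by \eqref{growth}, so
\[
|(\partial_s+\cL_r[f_s])\Theta_s|\lesssim(\tau/\eps)^2\big(1+|B_r[f_s]|\big)J_s,\qquad|K[f_s]\cdot\nabla_v\Theta_s|\lesssim(\tau/\eps)J_s .
\]
Since $\int J_s\,dy\lesssim1$, estimate \eqref{integr} gives $\|I_2\|_{L^1_y}\lesssim\tau^3/\eps^2=\eps^{1/4}$ on $\Omega_A$.

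\smallskip\noindent\emph{Noise.} Minkowski's inequality in $v$ and Young's inequality in $x$ give $\|\langle f_s,J_s\rangle\|_{L^2_y}\lesssim\|f_s\|_{L^2}$. On $\Omega_A$, the integral $I_3$ does not change if its integrand is multiplied by $\one_{\cK_A}(f_s)$. It\^o's isometry for each $y$ therefore yields
\[
\E\big[\one_{\Omega_A}\|I_3\|_{L^2_y}^2\big]\lesssim\tau^3/\eps^2=\eps^{1/4}.
\]
The three bounds and the Cauchy--Schwarz inequality prove \eqref{block}.
\end{proof}

\subsection{Strong local alignment}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Consider case (b). The convergence in law follows from \eqref{conv}, and it remains to prove \eqref{weak} with $r=0$. The functional $D^r_\Psi-U^r_\Psi$ does not depend on $r$, and it is continuous on each $\cK_A$. By Proposition~\ref{limit}, it is enough to show for each $\Psi$ that, along a further subsequence,
\begin{equation}\label{goal}
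\int_0^T\big|U^{r_n}_\Psi(f^n_t)-U^0_\Psi(f_t)\big|\,dt\to0\quad\text{a.s.}
\end{equation}
We mark the velocity averages of $f^n$ with a superscript $n$.

Let $\chi\in C_c^\infty(\R^{2d})$. For fixed $\eps$, the functions $\eta_\eps*\rho^n_\chi$ are uniformly bounded and supported in a fixed compact set. By \eqref{conv} they converge a.s.\ to $\eta_\eps*\rho_\chi$, pointwise and hence in $L^1_{t,x}$. By Proposition~\ref{aver} and \eqref{bounds}, $\|\rho^n_\chi-\eta_\eps*\rho^n_\chi\|_{L^1_{t,x}}\to0$ in probability as $\eps\to0$, uniformly in $n$. Since also $\eta_\eps*\rho_\chi\to\rho_\chi$, we conclude that $\rho^n_\chi\to\rho_\chi$ in $L^1_{t,x}$, in probability. This extends to $\chi=1$ and $\chi=v$, because every density $g$ satisfies
\[
\int_{\{\Lambda>R\}}(1+|v|)g\,dz\le R^{1-m}M(g).
\]

Put $q^n=\int f^n\nabla_v\Psi\,dv$ and $q=\int f\nabla_v\Psi\,dv$. Along a subsequence, almost surely, $(\rho^n,j^n,q^n)\to(\rho,j,q)$ in $L^1_{t,x}$ and $A=\sup_nN^*(f^n)<\infty$. Fix such an outcome. Since $(\phi_{r_n})$ is an approximate identity, $\phi_{r_n}*\rho^n\to\rho$ and $\phi_{r_n}*j^n\to j$ in $L^1_{t,x}$. Hence $u^n=u_{r_n}[f^n]$ converges to $u=u_0[f]$ in measure for the finite measure $\rho\,dx\,dt$.

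Let $\pi_R$ be the projection of $\R^d$ onto the closed ball of radius $R$. Since $|q|\lesssim_\Psi\rho$, dominated convergence gives
\[
\|\pi_R(u^n)\cdot q^n-\pi_R(u)\cdot q\|_{L^1_{t,x}}\le R\|q^n-q\|_{L^1_{t,x}}+\|(\pi_R(u^n)-\pi_R(u))\cdot q\|_{L^1_{t,x}}\to0 .
\]
By Lemma~\ref{lem:u},
\[
\|(u^n-\pi_R(u^n))\cdot q^n\|_{L^1_{t,x}}\lesssim_\Psi R^{1-m}\int_0^T\!\!\int|u^n|^mf^n\,dz\,dt\lesssim AR^{1-m},
\]
and the same bound holds for $u$ and $q$. Letting $n\to\infty$ and then $R\to\infty$, we find that $u^n\cdot q^n\to u\cdot q$ in $L^1_{t,x}$. This proves \eqref{goal}.
\end{proof}

\section{An obstruction to finite energy}\label{sec:counter}

\begin{proof}[Proof of Proposition~\ref{counter}]
Write $u=u_r[f]$. For these coefficients,
\[
\cL_r[f]\Psi=v\cdot\nabla_x\Psi+(u-v)\cdot\nabla_v\Psi+\tfrac12x\cdot(\nabla_v^2\Psi)x .
\]
By Lemma~\ref{lem:u} and \eqref{energy}, $\E\int_0^T\!\int(|u|^2+|v|^2)f\,dz\,dt<\infty$. Since $G_\Psi$ is bounded, we may take expectations in \eqref{weak}:
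\begin{equation}\label{mean}
\E\langle f_t,\Psi\rangle=\langle f_0,\Psi\rangle+\E\int_0^t\langle f_s,\cL_r[f_s]\Psi\rangle\,ds .
\end{equation}
Let $\chi\in C_c^\infty(\R^d;[0,1])$ equal $1$ on the unit ball, and put $\chi^R(z)=\chi(x/R)\chi(v/R)$ for integers $R\ge1$.

First take $\Psi=\chi^R|v|^2$. The first order terms of $\cL_r[f]\Psi$ are $O(|u|^2+|v|^2)$, uniformly in $R$. The second order term equals $\chi(x/R)|x|^2$ where $|v|<R$, and is $O(R^2)=O(|v|^2)$ elsewhere. Thus
\[
\cL_r[f]\Psi\ge|x|^2\one_{\{|x|\le R\}}-C(|u|^2+|v|^2).
\]
Apply \eqref{mean} at a time $t>0$ with $\E\int|v|^2f_t\,dz<\infty$, and let $R\to\infty$. We obtain $\E\int_0^t\!\int|z|^2f_s\,dz\,ds<\infty$.

Now take $\Psi=\chi^R|x|^2$, for which $|\cL_r[f]\Psi|\le C(|z|^2+|u|^2)$ uniformly in $R$. Apply \eqref{mean} at a time $s<t$ with $\E\int|z|^2f_s\,dz<\infty$. It shows that $\int\chi^R|x|^2f_0\,dz$ is bounded in $R$, and so $\int|x|^2f_0\,dz<\infty$.
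\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} D. Ars\'enio and N. Masmoudi. A new approach to velocity averaging lemmas in Besov spaces. \emph{J. Math. Pures Appl.} 101 (2014). arXiv:1206.6659.

\bibitem{BD} F. Bouchut and L. Desvillettes. Averaging lemmas without time Fourier transform and application to discretized kinetic equations. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 129 (1999), 19--36.

\bibitem{BC} C.-E. Br\'ehier and D. Cohen. Splitting integrators for linear Vlasov equations with stochastic perturbations. arXiv:2402.18982.

\bibitem{CK} C. Z. Cheng and G. Knorr. The integration of the Vlasov equation in configuration space. \emph{J. Comput. Phys.} 22 (1976), 330--351.

\bibitem{ChS} Y.-P. Choi and S. Salem. Cucker--Smale flocking particles with multiplicative noises: stochastic mean-field limit and phase transition. \emph{Kinet. Relat. Models} 12 (2019), 573--592.

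\bibitem{CS} F. Cucker and S. Smale. Emergent behavior in flocks. \emph{IEEE Trans. Automat. Control} 52 (2007), 852--862.

\bibitem{DR} A. Debussche and A. Rosello. Existence of martingale solutions for stochastic flocking models with local alignment. arXiv:2007.01512. Statements and numbering refer to the version of July 2020.

\bibitem{DLM} R. J. DiPerna, P.-L. Lions and Y. Meyer. $L^p$ regularity of velocity averages. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 8 (1991), 271--287.

\bibitem{HW} S.-Y. Ha and X. Wang. Emergent behaviors of the kinetic Motsch--Tadmor model in a phase-spatially extended setting. arXiv:2609.17937.

\bibitem{HSS} W. R. P. Hammersley, D. \v{S}i\v{s}ka and {\L}. Szpruch. Weak existence and uniqueness for McKean--Vlasov SDEs with common noise. \emph{Ann. Probab.} 49 (2021). arXiv:1908.00955.

\bibitem{Ka} O. Kallenberg. \emph{Foundations of Modern Probability}. Second edition, Springer, 2002.

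\bibitem{KMT1} T. Karper, A. Mellet and K. Trivisa. Existence of weak solutions to kinetic flocking models. \emph{SIAM J. Math. Anal.} 45 (2013). arXiv:1202.4346.

\bibitem{KMT2} T. Karper, A. Mellet and K. Trivisa. On strong local alignment in the kinetic Cucker--Smale model. In \emph{Hyperbolic Conservation Laws and Related Analysis with Applications}, Springer, 2014. arXiv:1202.4344.

\bibitem{MT} S. Motsch and E. Tadmor. A new model for self-organized dynamics and its flocking behavior. \emph{J. Stat. Phys.} 144 (2011), 923--947.

\bibitem{PS} S. Punshon-Smith and S. Smith. On the Boltzmann equation with stochastic kinetic transport: global existence of renormalized martingale solutions. arXiv:1606.07451.

\bibitem{Ro} A. Rosello. Weak and strong mean-field limits for stochastic Cucker--Smale particle systems. arXiv:1905.02499.

\bibitem{Sh} R. Shvydkoy. On kinetic alignment models with rough communication kernel. arXiv:2610.41047.

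\bibitem{Sk} A. V. Skorokhod. \emph{Studies in the Theory of Random Processes}. Addison-Wesley, 1965.

\end{thebibliography}

\end{document}
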